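\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcounter{NN}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{example}[NN]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\contr}{contr}

\begin{document}
\title{Manin transformations of arbitrary degree, recurrences and QRT maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalised Manin transformation is composed of two involutions, each of which acts along the lines through a point and preserves every curve of a pencil of degree $N$. It is known to be equivalent to a QRT map if both points have multiplicity $N-2$, which for irreducible curves forces $N\leq4$. We remove the condition on the multiplicities. For an irreducible pencil of any degree, such a map of infinite order is birationally conjugate to a QRT map if and only if some base point has odd multiplicity. Otherwise a rational substitution of degree 4 takes it to a QRT map. The same method decides which birational recurrences $x_{n+1}=\Phi(x_{n-1},x_n)$ of infinite order are conjugate to QRT maps. We also show that if such a recurrence preserves each curve of a pencil of genus one, then the pencil has degree at most 6 in each variable and Halphen index at most 3. Exactly eight combinations of index and degree occur, and we give an explicit recurrence for each.
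\end{abstract}

\section{Introduction}
The maps of Quispel, Roberts and Thompson (QRT) \cite{QRT1,QRT2} are the best understood integrable maps of the plane. A QRT map moves a point along a biquadratic curve, first horizontally and then vertically. If the curves have genus one, it is a translation on a rational elliptic surface \cite{Tsu,JRV,Dui}.

Van der Kamp, McLaren and Quispel \cite{KMQ} replaced the two directions by the lines through two points $p,q$, and the biquadratics by a pencil of degree $N$ having multiplicity $N-2$ at $p$ and $q$. They proved that a projective collineation turns these generalised Manin transformations into QRT maps, and that nothing new arises for $N>4$. Later work constructs involutions for other pencils, using auxiliary curves of higher degree \cite{PSWZ,Wei,AS} or a moving involution point \cite{vdK}.

Behind \cite{KMQ} lies a question of Viallet, Grammaticos and Ramani \cite{VGR}: is every integrable second order mapping with a rational invariant birationally equivalent to a QRT map? For arbitrary birational maps there are three known obstructions.
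\begin{enumerate}
\item The map may permute the irreducible curves of its pencil \cite{KYH,KJ}.
\item The pencil may have Halphen index $m>1$. Carstea and Takenawa \cite{CT} observed that every $m$ occurs, and identified a recurrence with $m=2$.
\item For $m=1$, the map may translate the zero section to a section that meets it. Duistermaat \cite[Section 4.3]{Dui} characterised QRT maps by the absence of such intersections.
\end{enumerate}
The first two can be read off from the invariant. The third cannot: it applies to all high iterates of a QRT map of infinite order with curves of genus one.

In this paper we show that the third obstruction never occurs in two classes of maps, and that pencils of genus zero produce no further obstruction there. The first class consists of the compositions of two curve-preserving involutions along lines, with no condition on degree or multiplicities (Theorem \ref{TM}). The second consists of all birational recurrences of second order, for which we thus answer the question of \cite{VGR} (Theorem \ref{TR}). The index is at most 2 in the first class and at most 3 in the second, and the second obstruction disappears after a substitution of degree $m^2$. For recurrences we also find all possible degrees of an invariant pencil of genus one (Theorem \ref{T8}).

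The proofs use the fact that a horizontal and a vertical line meet once. This bounds the canonical height of the translation. Intersection numbers on the Picard--Manin group were used in \cite{BD} to study degree growth, and in \cite{CDX} an invariant elliptic pencil was bounded in terms of the degree of the map. Our bounds are absolute. They rely on the minimal height found by Oguiso and Shioda \cite{OS}, and the number 6 is the one in Elkies' theorem on integral multiples of a section \cite{Elk}.

\section{Manin transformations of arbitrary degree}
We work over $\C$. A pencil is given by a non-constant rational function $t(x,y)$. We call it \emph{irreducible} if its general curve $t=\text{const}$ is irreducible. Its degree $N$ and its genus are those of that curve. A map $\varphi$ \emph{preserves each curve} if $t\circ\varphi=t$. The \emph{index} $m$ is the greatest common divisor of the multiplicities $n_b$ of the general curve at the base points $b$, infinitely near ones included. Since $N^2=\sum n_b^2$, the index divides $N$.

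A \emph{QRT map} is a composition $\iota_2\circ\iota_1$, where $I(x,y)$ is a rational function of degree exactly 2 in each variable, and the switch $\iota_1$ (resp.\ $\iota_2$) exchanges the two solutions $x$ (resp.\ $y$) of $I=\text{const}$.

Let $p\neq q$ be any points of $\PP^2$. Let $\iota_p,\iota_q$ be non-trivial birational involutions which map the general line through $p$, resp.\ $q$, to itself, and which both preserve each curve of an irreducible pencil. We call $\tau=\iota_q\circ\iota_p$ a \emph{Manin transformation}. With the line $pq$ at infinity we have
\[
\iota_p(x,y)=(f(x,y),y),\qquad \iota_q(x,y)=(x,g(x,y)).
\]
Let $d_1$ and $d_2$ be the degrees of $t$ in $x$ and in $y$. The multiplicity condition of \cite{KMQ} says that $d_1=d_2=2$.

\begin{theorem}\label{TM}
Let $\tau$ be a Manin transformation of infinite order, whose pencil has any degree $N$ and index $m$. Then $m=1$ or $m=2$.
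\begin{itemize}
\item[(a)] If $m=1$, then $\tau$ is birationally conjugate to a QRT map.
\item[(b)] If $m=2$, it is not. However, there are a QRT map $\tau'$ and a rational map $\psi$ of the plane, generically four to one, such that $\psi\circ\tau=\tau'\circ\psi$.
\item[(c)] If the pencil has genus one, then $d_1d_2\leq240$ and $N\leq38$.
\end{itemize}
\end{theorem}

Pulling back the invariant two-form of the QRT map shows that $\tau$ is measure-preserving in both cases. Each case contains maps to which the construction of \cite{KMQ} does not apply.

\begin{example}\rm
The involutions with $f=y/x$ and $g=x^2(x+a)/y$ preserve
\[
t=\frac{(x+1)(x+y)(x^2+ax+y)}{x^2y}.
\]
Here $(d_1,d_2)=(4,2)$, and $p$ is not a base point. In the coordinates $(x,y/x)$ the pencil is that of the Lyness map, so $m=1$.

The involutions with $f=(y^2-s^2)/(x(y-1))$ and $g=(x^2-s^2)/(y(x-1))$ preserve a pencil with $N=6$, $d_1=d_2=4$ and $m=2$, see \cite[Section 3.2]{CT} and \cite{Wei}.
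\end{example}

\subsection*{Divisor classes}
Let $\cZ$ be the Picard--Manin group \cite{Man}, the direct limit under pull-back of the Picard groups of all smooth projective models of the plane. For each model $Y$ there is an orthogonal decomposition
\[
\cZ=\Pic Y\oplus\bigoplus_b\Z e_b,\qquad e_b^2=-1,
\]
where $b$ runs through the points of $Y$ and those infinitely near. Birational maps act on $\cZ$ by isometries. The fibres of a non-constant rational function $u$ define a class $[u]$. We have $[u]^2=0$ and $[u\circ\varphi]=\varphi^*[u]$, and $[u]\cdot[u']$ is the degree of the map $(u,u')$. Put
\[
F=[t],\qquad h_1=[y],\qquad h_2=[x],\qquad\text{so that}\qquad h_1\cdot h_2=1,\quad F\cdot h_i=d_i .
\]
The index is the largest integer dividing $F$ in $\cZ$, so it is a birational invariant. By the Hodge index theorem, $r\cdot F=0$ implies $r^2\leq0$, with equality only for rational multiples of $F$.

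Let $C$ be the generic curve of an irreducible pencil, defined over $\K=\C(t)$. If a map of infinite order preserves each curve, then $C$ has genus zero or one, because curves of higher genus have finitely many automorphisms.

In genus zero, Tsen's theorem gives $\C(x,y)=\C(z,t)$ for some $z$. Then $F\cdot[z]=1$, so $m=1$.

In genus one we use the following facts \cite[Chapter V]{CD}. The pencil has a relatively minimal model $X\to\PP^1$, which is $\PP^2$ blown up nine times, and $F=-mK_X$. For $m>1$ there is exactly one multiple fibre, of type $mI_n$. The Jacobian fibration $J\to\PP^1$ is a rational elliptic surface with a zero section $O$. Its fibres have the same types as those of $X$, apart from the multiplicity.

Write $h_i=h_i^X-\sum_b\mu_{i,b}e_b$, with $h_i^X\in\Pic X$ and $\mu_{i,b}\geq0$. The general fibres of $x$ and $y$ are rational curves, so adjunction gives
\begin{equation}\label{adj}
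d_i=ma_i,\qquad a_i:=-K_X\cdot h_i=2+\sum_b\mu_{i,b}.
\end{equation}

\begin{proposition}\label{nec}
A map of infinite order preserves each curve of at most one irreducible pencil. If it is birationally conjugate to a QRT map, then such a pencil exists and has index 1.
\end{proposition}
\begin{proof}
A map with two algebraically independent invariants has finite order. As $\C(t)$ is algebraically closed in $\C(x,y)$, the first claim follows.

For a QRT map write $I=R(t)$, with $t$ an irreducible pencil. Then $d_1\deg R=d_2\deg R=2$. If $\deg R=1$, the map preserves $t$, and $m=1$ either because the genus is zero or by (\ref{adj}). If $\deg R=2$, then $d_1=d_2=1$, so $m=1$. In this case neither switch fixes $t$, because $\C(t,y)=\C(t,x)=\C(x,y)$. Both therefore act on $\C(t)$ as its non-trivial automorphism over $\C(I)$, and their composition fixes $t$.
\end{proof}

For a Manin transformation, $y$ is not constant on $C$, as otherwise $\iota_q$ would fix both $x$ and $y$. Since $y$ is invariant under $\iota_p$, its degree $d_1$ on $C$ is even and positive. The same holds for $d_2$. Define
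\begin{equation}\label{rr}
k=h_1\cdot\tau^*h_1=h_1\cdot\iota_q^*h_1,\qquad r_*=d_2(h_1+\iota_q^*h_1)-2d_1h_2 .
\end{equation}
Then $r_*\cdot F=0$. Using $\iota_q^*h_2=h_2$ we find $r_*^2=2d_2^2k-8d_1d_2$, and so
\begin{equation}\label{ratio}
k\leq 4d_1/d_2,\qquad\text{with equality only if } r_*\in\mathbb{Q}F .
\end{equation}

\section{Transforming a map into QRT form}
In this section we give a sufficient condition for each genus. Throughout, $\varphi$ is a birational map of infinite order which preserves each curve of an irreducible pencil.

In genus zero, $\varphi$ acts on $z$ by an element $M\neq1$ of $PGL_2(\K)$. Its conjugacy invariant
\[
\theta(t)=(\operatorname{tr}M)^2/\det M,
\]
cf.\ \cite{CeD}, is non-zero because $M$ is not an involution.

\begin{proposition}\label{Q0}
Suppose that $\theta=4\ell_2^2/(\ell_1\ell_3)$ for polynomials $\ell_i(t)$ of degree at most one. Then $\varphi$ is birationally conjugate to a QRT map. This applies in particular when $\deg\theta\leq1$.
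\end{proposition}
\begin{proof}
Two non-scalar matrices with the same $\theta\neq0$ can be scaled to have the same trace and determinant, and are then conjugate over $\K$. So it suffices to find a non-trivial QRT map with the given $\theta$.

If $\theta=4$, take $t=(x-y)^2-x$ and $z=x-y$. The switches are $z\to1-z$ and $z\to-z$, and their composition is $z\to z-1$.

If $\theta\neq4$, choose $\ell_4(t)$ of degree at most one and not proportional to $\ell_1$. The equation
\[
\ell_1x^2+2\ell_2xy+\ell_3y^2=\ell_4
\]
defines a pencil of conics whose general member is smooth. Its switches are $x\to-x-2\ell_2y/\ell_1$ and $y\to-y-2\ell_2x/\ell_3$. Their composition is $\K$-linear, with determinant 1 and trace $\theta-2$. Its eigenvalues $\lambda^{\pm1}\neq\pm1$ thus satisfy $(\lambda+1)^2/\lambda=\theta$. In eigencoordinates the conic is $UV=\text{const}$ and the map is $U\to\lambda U$, which has invariant $\theta$.
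\end{proof}

In genus one, an automorphism of $C$ of infinite order is the translation by a non-torsion point $P\in J(\K)$. We identify points of $J(\K)$ with sections of $J$. For $m=1$ the next statement is one direction of Duistermaat's criterion \cite[Section 4.3]{Dui}.

\begin{proposition}\label{Q1}
If $(mP)\cdot O=0$, there are a QRT map $\tau'$ and a rational map $\psi$ of the plane, generically $m^2$ to one, with $\psi\circ\varphi=\tau'\circ\psi$.
\end{proposition}
\begin{proof}
A $(-1)$-curve on $X$ restricts to a divisor $\Gamma$ of degree $m$ on $C$. The map $z\to mz-\Gamma$ from $C$ to its Jacobian has degree $m^2$. It intertwines $\varphi$ with the translation by $Q=mP$, which we must show to be conjugate to a QRT map.

The sections $O$ and $Q$ are disjoint $(-1)$-curves, and the class $-K_J+O+Q$ is nef with square 2. Contracting $O$ and $Q$ therefore gives a weak del Pezzo surface of degree 2, which has a birational morphism to $\PP^2$ \cite[Section 8.1]{Dol}. The general fibre of $J$ is mapped isomorphically onto a cubic. Hence $Q$ and $O$ go to distinct base points $p'$ and $q'$ of a cubic pencil.

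If $H$ is the class of a line, the involutions along the lines through these points are $z\to H-p'-z$ and $z\to H-q'-z$. Their composition is the translation by $p'-q'=Q$. Sending the line $p'q'$ to infinity makes it a QRT map, as in \cite{KMQ}.
\end{proof}

\section{Pencils of genus zero}
In this section we prove Theorem \ref{TM} in genus zero, by bounding the degree of $\theta$.

\begin{proposition}\label{growth}
For every non-constant rational function $u$, the class $h=[u]$ satisfies
\[
(F\cdot h)\deg\theta\leq2\,h\cdot\varphi^*h .
\]
\end{proposition}
\begin{proof}
Put $S=[z]$ and $d=F\cdot h$, and decompose $\cZ$ using the model $\PP^1_z\times\PP^1_t$. Then $F^\perp/\Z F=\bigoplus\Z e_b$. The isometry $\varphi^*$ permutes this basis up to sign, so it preserves the norm $\|\sum u_be_b\|=\sum|u_b|$. As the coefficients are integers, $\|r\|\leq-r^2$. Hence
\begin{equation}\label{up}
\|h-(\varphi^n)^*h\|\leq n\|h-\varphi^*h\|\leq2n\,h\cdot\varphi^*h .
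\end{equation}

Write $M^n$ with coprime polynomial entries, of maximal degree $\nu_n$. Then $(\varphi^n)^*S=S+\nu_nF-\sum\mu_be_b$. The general curve in this pencil is the graph of a function of $t$, hence smooth, so $\mu_b\in\{0,1\}$. The class has square zero, so $\sum\mu_b=2\nu_n$. The invariant of $M^n$ is a polynomial of degree $n$ in $\theta$, and therefore $2\nu_n\geq n\deg\theta$. Since $h-dS\in F^\perp$, we obtain
\[
dn\deg\theta\leq d\,\|S-(\varphi^n)^*S\|\leq\|h-(\varphi^n)^*h\|+2\|h-dS\| .
\]
Now apply (\ref{up}), divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM} in genus zero]
We know that $m=1$. Exchanging $p$ and $q$ does not change $\theta$, so assume $d_1\leq d_2$. If $d_2=2$, then $\iota_p$ and $\iota_q$ are the switches of $t$, and $\tau$ is a QRT map.

Otherwise, Proposition \ref{growth} and (\ref{ratio}) give $\deg\theta\leq2k/d_1\leq8/d_2$. For $d_2\geq6$ this means $\deg\theta\leq1$. For $d_2=4$ the same conclusion holds unless (\ref{ratio}) is an equality. In that case the integral class $r_*/4=h_1+\iota_q^*h_1-\frac12d_1h_2$ equals $cF$, with $c\in\Z$ because $m=1$. Intersecting with $h_2$ gives $2=4c$, which is impossible. So Proposition \ref{Q0} applies.
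\end{proof}

\section{Pencils of genus one}
In this section we complete the proof of Theorem \ref{TM}, by bounding the height of $P$.

We recall the following from \cite{Shi}. The canonical height $\hh$ is a quadratic form on $J(\K)$ which vanishes only on torsion points. For $Q\neq O$,
\begin{equation}\label{height}
\hh(Q)=2+2\,Q\cdot O-\sum_v\contr_v(Q).
\end{equation}
Each reducible fibre $v$ has a root lattice $T_v$, and its components of multiplicity one correspond to the cosets of $T_v$ in its dual. The number $\contr_v(Q)$ is the least norm in the coset of the component met by $Q$. For the $i$-th component of $I_n$ it is $i(n-i)/n$. Its other non-zero values are $\frac12,\frac23,\frac43,\frac32$ for types $III,IV,IV^*,III^*$, and $1$ or $1+\frac n4$ for $I_n^*$. The ranks of the $T_v$ and of $J(\K)$ add up to 8. Finally, by \cite{OS}, see also \cite[Theorem 1]{Elk},
\begin{equation}\label{min}
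\hh(Q)\geq1/30\qquad\text{if $Q$ is not torsion.}
\end{equation}

Classes in $\cZ$ can be restricted to $C$, and the $e_b$ over $X$ restrict to zero. For $m=1$ the following inequality is implicit in \cite{Shi}. It is proved for all $m$ in Appendix A.

\begin{proposition}\label{key}
Let $r=r^X+\sum_bu_be_b$, with $r^X\in\Pic X$ and $r\cdot F=0$. If $Q=r|_C\in J(\K)$ is not $O$, then
\[
\hh(Q)\leq2+2\,Q\cdot O\leq-r^2-\sum_bu_b^2 .
\]
\end{proposition}

\begin{proposition}\label{int}
Let $Q\in J(\K)$ be non-torsion.
\begin{itemize}
\item[(a)] If $\hh(Q)<1$, then $Q\cdot O=0$.
\item[(b)] If $(nQ)\cdot O=0$ for some $n\geq1$, then $Q\cdot O=0$ and $n\leq6$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By the list above, $\contr_v$ is at most a quarter of the Euler number of the fibre. These Euler numbers add up to 12, so (\ref{height}) gives $2+2\,Q\cdot O<4$.

(b) Where $Q$ meets $O$, so does $nQ$. This proves the first claim. Next, $n^2\hh(Q)\leq2$ and (\ref{min}) give $n\leq7$. If $n=7$, then $\hh(Q)\leq2/49$ and
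\[
48\,\hh(Q)=\sum_v\big(\contr_v(Q)-\contr_v(7Q)\big).
\]
The $T_v$ have total rank at most 7, so all component groups have exponent at most 8. As $7\equiv\pm1$ modulo $2,3,4,6$ and $8$, only fibres $I_5$ and $I_7$ contribute to this sum. If there is an $I_7$, the other $T_v$ have total rank at most 1. Then $\hh(Q)\in\frac1{14}\Z$, contradicting $0<\hh(Q)\leq2/49$. Otherwise there is at most one $I_5$, and $48\,\hh(Q)\leq\frac65-\frac45$ contradicts (\ref{min}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM} in genus one]
If one of the involutions acted on $C$ as a translation, $\tau$ would have finite order. So both quotients of $C$ have genus zero, and they are isomorphic to $\PP^1_\K$ by Tsen's theorem. Let $D_1$ and $D_2$ be fibres over $\K$-points of the quotient maps of $\iota_p$ and $\iota_q$. These divisors have degree 2, so $m$ divides 2. We have
\[
\iota_p(z)=D_1-z,\qquad\iota_q(z)=D_2-z,\qquad P=D_2-D_1 .
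\]
The functions $y$ and $x$ factor through the respective quotients, so $h_i|_C=\frac12d_iD_i$.

Put $Q=mP$. The class $r=a_2h_1-a_1h_2$ satisfies $r\cdot F=0$, $r^2=-2a_1a_2$ and $r|_C=-\frac12ma_1a_2P$. Proposition \ref{key} yields
\begin{equation}\label{main}
\tfrac14(a_1a_2)^2\,\hh(Q)\leq2a_1a_2-\sum_b(a_2\mu_{1,b}-a_1\mu_{2,b})^2 .
\end{equation}
We claim that $Q\cdot O=0$. By symmetry assume $a_1\leq a_2$.
\begin{itemize}
\item If $a_1\geq3$, then (\ref{main}) gives $\hh(Q)\leq8/(a_1a_2)<1$.
\item If $a_1=2<a_2$, then all $\mu_{1,b}$ vanish and $\sum\mu_{2,b}^2\geq a_2-2$, by (\ref{adj}). Now (\ref{main}) gives $a_2^2\,\hh(Q)\leq4a_2-4(a_2-2)=8$, so again $\hh(Q)<1$.
\item If $a_1=a_2=2$, the class $h_2-h_1$ has square $-2$, is orthogonal to $F$ and restricts to $Q$.
\end{itemize}
The claim follows from Proposition \ref{int}(a) in the first two cases, and from Proposition \ref{key} in the third. Propositions \ref{Q1} and \ref{nec} now prove (a) and (b).

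For (c), inequalities (\ref{main}) and (\ref{min}) give $d_1d_2\leq8/\hh(P)\leq240$. If $k$ in (\ref{rr}) were zero, $y$ and $y\circ\tau$ would define the same pencil. Then $\tau^*h_1=h_1$, and so $d_1P=O$, which is false. Thus $k\geq1$, and $d_2\leq4d_1$ by (\ref{ratio}). For even integers $d_1\leq d_2\leq4d_1$ with $d_1d_2\leq240$, the largest sum is $8+30$. Finally $N\leq d_1+d_2$.
\end{proof}

\section{Second order recurrences}
In this section we consider recurrences $x_{n+1}=\Phi(x_{n-1},x_n)$, where $\Phi$ is rational and has degree one in its first argument. These are the birational maps
\begin{equation}\label{rec}
\varphi(x,y)=(y,\Phi(x,y)).
\end{equation}
They include the symmetric QRT maps, or QRT roots. We assume neither reversibility nor a bound on the degree of $\Phi$ in $y$. If $\varphi$ preserves each curve of a pencil, then $h_1=\varphi^*h_2$ implies $d_1=d_2$, and we call this number $d$.

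\begin{theorem}\label{TR}
A recurrence (\ref{rec}) of infinite order is birationally conjugate to a QRT map if and only if it preserves each curve of an irreducible pencil of index 1. If it preserves each curve of an irreducible pencil of any index $m$, then $\psi\circ\varphi=\tau'\circ\psi$ for a QRT map $\tau'$ and a rational map $\psi$ which is generically $m^2$ to one.
\end{theorem}
\begin{proof}
By Proposition \ref{nec} it suffices to prove the second statement. We have $h_2\cdot\varphi^*h_2=1$, and $d\geq1$ because $x$ and $y$ are not both constant on $C$.

In genus zero, Proposition \ref{growth} gives $d\deg\theta\leq2$. If $d\geq2$, then $\deg\theta\leq1$. If $d=1$, we can take $z=x$, so that $\nu_1=h_2\cdot\varphi^*h_2=1$. Then $\operatorname{tr}M$ has degree at most one and $\det M$ has degree at most two. In both cases Proposition \ref{Q0} applies.

In genus one, the class $h_2-\varphi^*h_2$ is orthogonal to $F$, has square $-2$ and restricts to $dP$. Proposition \ref{key} gives
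\begin{equation}\label{dP}
(dP)\cdot O=0 .
\end{equation}
Since $m$ divides $d$, Proposition \ref{int}(b) shows that $(mP)\cdot O=0$, and Proposition \ref{Q1} applies.
\end{proof}

\begin{theorem}\label{T8}
If a recurrence (\ref{rec}) of infinite order preserves each curve of an irreducible pencil of genus one, then $(m,d)$ is one of
\[
(1,2),\quad(1,3),\quad(1,4),\quad(1,5),\quad(1,6),\quad(2,4),\quad(2,6),\quad(3,6).
\]
All eight pairs occur.
\end{theorem}
\begin{proof}
We have $d\leq6$ by (\ref{dP}) and Proposition \ref{int}(b), and $d/m$ is an integer $\geq2$ by (\ref{adj}). This leaves the pairs listed. They are realised in Examples \ref{E1}--\ref{E3}.
\end{proof}

\subsection*{Recurrences of all eight types}
Let $\alpha\neq\beta$ be non-zero and put $\rho=\alpha/\beta$. Consider
\begin{equation}\label{fam}
w_{n+1}=R(x_n)\,w_n,\qquad w_n=\frac{x_n-\alpha x_{n-1}}{x_n-\beta x_{n-1}},
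\end{equation}
where $R$ is a non-constant rational function with simple zeros and poles, all in $\C^*$. This is a recurrence of the form (\ref{rec}). By a \emph{chain} we mean a finite geometric progression. We require:
\begin{enumerate}
\item each zero of $R$ starts a chain of ratio $\alpha$ which ends at a pole;
\item each pole of $R$ starts a chain of ratio $\beta$ which ends at a zero;
\item a chain of ratio $R(0)$ leads from $\rho$ to $1$;
\item a chain of ratio $R(\infty)$ leads from $1$ to $\rho$.
\end{enumerate}
Within each item all terms must be distinct. Let $B_1,B_2$ be the sets of non-initial terms in items 1 and 2, and $B_3,B_4$ the sets of non-final terms in items 3 and 4. Let $n_j$ be the size of $B_j$, and $\Pi_j$ the product of its elements. Suppose that there are positive integers $\delta_1,\dots,\delta_4$, without common factor, such that
\begin{equation}\label{del}
n_1\delta_1=n_2\delta_2=\delta_3+\delta_4,\qquad n_3\delta_3=n_4\delta_4=\delta_1+\delta_2 .
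\end{equation}
Define
\[
\chi=\frac{\Pi_1^{\delta_1}\,\Pi_4^{\delta_4}}{\Pi_2^{\delta_2}\,\Pi_3^{\delta_3}},\qquad\epsilon=R(0)^{\delta_1}\alpha^{\delta_3}.
\]
The number $\chi$ is the period of the anticanonical class, as used in \cite{Sak,CT}. The following is proved in Appendix B.

\begin{proposition}\label{con}
Suppose that $\alpha$ is not a root of unity, that $\chi$ is a primitive $m$-th root of unity, and that $\epsilon^m=1$. Then (\ref{fam}) has infinite order and preserves each curve of an irreducible pencil of genus one and index $m$, with $d=m(\delta_1+\delta_2)$.
\end{proposition}

In the examples $s\in\C^*$ is not a root of unity, and $\delta=(\delta_1,\dots,\delta_4)$.

\begin{example}\label{E1}\rm
Let $\delta$ be one of $(1,1,1,1)$, $(1,2,1,1)$, $(2,2,1,1)$, $(2,3,1,5)$, $(3,3,1,2)$. Put $d=\delta_1+\delta_2$ and $e=\delta_3+\delta_4$, and take
\[
\alpha=s^{\delta_1},\qquad\beta=s^{-\delta_2},\qquad R(y)=s^{\delta_4}\,\frac{y-1}{y-s^{e}} .
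\]
The chains exist and satisfy (\ref{del}), because $\delta_1,\delta_2$ divide $e$ and $\delta_3,\delta_4$ divide $d$. The four numbers $\Pi_j^{\delta_j}$ are the powers of $s$ with exponents
\[
\tfrac12e(e+\delta_1),\qquad\tfrac12e(e-\delta_2),\qquad\tfrac12d(d+\delta_3),\qquad\tfrac12d(d-\delta_4).
\]
Hence $\chi=1$, and $R(0)=s^{-\delta_3}$ gives $\epsilon=1$. We obtain $m=1$ and $d=2,3,4,5,6$.
\end{example}

\begin{example}\label{E2}\rm
For $(m,d)=(2,4)$, which is also the type of the recurrence in \cite[Section 3.2]{CT}, take
\[
\alpha=s,\qquad\beta=-s^{-1},\qquad R(y)=-s^2\frac{y^2-1}{(y-s)(y+s^3)},\qquad\delta=(1,1,2,2).
\]
The chains of the four items are
\[
(1,s),\ (-1,-s,-s^2,-s^3);\quad(s,-1),\ (-s^3,s^2,-s,1);\quad(-s^2,1);\quad(1,-s^2).
\]
The $\Pi_j$ are $-s^7,\ s^3,\ -s^2,\ 1$, and $\chi=\epsilon=-1$.

For $(m,d)=(2,6)$ take
\[
\alpha=s,\qquad\beta=-s^{-2},\qquad R(y)=-s^3\frac{(y-1)(y+s^{-1})}{(y-s)(y+s^2)},\qquad\delta=(1,2,1,3).
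\]
The chains are
\[
(1,s),\ (-s^{-1},-1,-s,-s^2);\quad(s,-s^{-1}),\ (-s^2,1);\quad(-s^3,s^2,-s,1);\quad(1,-s^3).
\]
The $\Pi_j$ are $-s^4,\ -s^{-1},\ s^6,\ 1$, and again $\chi=\epsilon=-1$.
\end{example}

\begin{example}\label{E3}\rm
Let $\omega$ be a primitive cube root of unity, and take
\[
\alpha=s,\qquad\beta=\omega/s,\qquad R(y)=\omega^2s^2\frac{(y-1)(y-\omega)}{(y-s)(y-\omega s^2)},\qquad\delta=(1,1,1,2).
\]
The chains are
\[
(1,s),\ (\omega,\omega s,\omega s^2);\quad(s,\omega),\ (\omega s^2,\omega^2s,1);\quad(\omega^2s^2,\omega s,1);\quad(1,\omega^2s^2).
\]
The $\Pi_j$ are $\omega^2s^4,\ s,\ s^3,\ 1$, and $\chi=\epsilon=\omega^2$. So $(m,d)=(3,6)$.

In terms of $(w,y)=(w_n,x_n)$ the invariant is $t=L_1L_2L_3L_4L_5/(wy)^3$, where
\begin{align*}
L_1&=w(y-\omega)(y-\omega^2s)-(y-\omega s)(y-\omega s^2),\\
L_2&=w(y-1)-(y-\omega s),\\
L_3&=w(y-1)(y-\omega^2s)-(y-s)(y-\omega s^2),\\
L_4&=w(y-\omega)(y-\omega^2s)-(y-s)(y-\omega s),\\
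L_5&=w^2(y-1)(y-\omega)-w\big(2y^2-(1+\omega+s+\omega s^2)y+\omega^2s+s^2\big)+(y-s)(y-\omega s^2).
\end{align*}
Indeed, with $W=R(y)w$ and $G=\alpha-\beta W$, the map is $(w,y)\to(W,yG/(1-W))$. Substitution shows that the ratios $(L_i\circ\varphi)/L_{i+1}$, for $i=1,\dots,5$ and $L_6=L_1$, are
\[
\frac{s(y-\omega)G}{1-W},\quad\frac{s(y-\omega)}{(y-s)(y-\omega s^2)},\quad\frac{s(y-1)G}{(y-s)(1-W)},\quad-\frac{\omega R(y)}{1-W},\quad-\frac{s(y-1)G}{y-\omega s^2}.
\]
Their product is $\big(R(y)G/(1-W)\big)^3$, which is also the factor acquired by $(wy)^3$.
\end{example}

\section{Conclusions}
The equivalence between Manin transformations and QRT maps does not depend on the multiplicity condition of \cite{KMQ}. Once collineations are replaced by birational maps, it holds for all Manin transformations of infinite order except those of index 2, and these cover QRT maps four to one. For second order recurrences, the only obstructions to QRT form are the two that are visible in the invariant. Although integrable maps exist for every Halphen index, a recurrence that preserves each curve has index at most 3.

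The bounds in Theorem \ref{T8} are attained. We do not claim this for those in Theorem \ref{TM}(c). Nor have we classified the maps, or the pairs of involutions, which permute the curves of their pencil.

\section*{Appendix A}
Here we prove Proposition \ref{key}. Its first inequality follows from (\ref{height}).

As $r^X\cdot F=0$, we can write $r^X=r_0+\sum_vV_v$, where $V_v$ is a rational combination of the components of the fibre $v$, and $r_0$ is orthogonal to all fibre components. Then
\[
-r^2-\sum_bu_b^2=-r_0^2-\sum_vV_v^2 .
\]
In view of (\ref{height}), it suffices to show that $-r_0^2=\hh(Q)$ and $-V_v^2\geq\contr_v(Q)$.

Up to numerical multiples of a fibre, $r_0$ is the only rational class which restricts to $Q$ and is orthogonal to all vertical curves. Hence $r_0^2$ is unchanged by blow-ups, and a finite base change multiplies it by its degree. The same construction on $J$ defines $-\hh(Q)$ \cite{Shi}. After a base change over which $C$ has a point, $X$ and $J$ become birational, by a map that induces the identity on $\Pic^0C$. This gives $-r_0^2=\hh(Q)$.

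If the fibre $v$ is not multiple, it has a component of multiplicity one. So $X$ has a section over the completed local ring at $v$, and is isomorphic to $J$ there. Over this ring $r^X$ is linearly equivalent to $Q-O$ plus an integral vertical divisor. Therefore $V_v$ lies in the coset of $T_v$ determined by $Q$, in which $\contr_v(Q)$ is the least norm.

It remains to treat a fibre $mI_n$ with $n\geq2$. Number its components $\Theta_j$ cyclically, and put $\sigma_j=r^X\cdot\Theta_j$, so that $\sum\sigma_j=0$. The coset of $V_v$ is $i=\sum_{j=0}^{n-1}j\sigma_j$ modulo $n$. Adjoin an $m$-th root of the local parameter and normalise. This gives an \'etale cover with a fibre $I_{mn}$, which winds $m$ times around the cycle \cite[Chapter V]{BHPV}. The cover has a section, so it is the minimal model of $J$ over the extension. Extending $\sigma_j$ periodically, we find that $Q$ meets its component
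\[
\sum_{j=0}^{mn-1}j\sigma_j=m\sum_{j=0}^{n-1}j\sigma_j\equiv mi\pmod{mn}.
\]
On the other hand, a point meeting component $i'$ of the fibre $I_n$ of $J$ meets component $mi'$ after this extension, up to orientation. So $i\equiv\pm i'\pmod n$, and $-V_v^2\geq\contr_v(Q)$.

\section*{Appendix B}
Here we prove Proposition \ref{con}.

In the coordinates $(w,y)=(w_n,x_n)$ we have $\varphi=\varphi_2\circ\varphi_1$, with
\[
\varphi_1(w,y)=(R(y)w,y),\qquad\varphi_2(w,y)=\Big(w,\ y\,\frac{\alpha-\beta w}{1-w}\Big).
\]
Consider the four sides $w=0$, $w=\infty$, $y=0$, $y=\infty$ of $\PP^1\times\PP^1$, in this order. Let $Y$ be obtained by blowing up, on the $j$-th side, the points whose free coordinate lies in $B_j$. The strict transforms $E_1,\dots,E_4$ of the sides form an anticanonical cycle $E$, with $E_j^2=-n_j$.

Both $\varphi_1$ and $\varphi_2$ are products of elementary transformations.
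\begin{itemize}
\item For each zero $c$ of $R$, the map $\varphi_1$ blows up $(\infty,c)$ and contracts $y=c$ to $(0,c)$. For each pole $c'$, it blows up $(0,c')$ and contracts $y=c'$ to $(\infty,c')$. It multiplies $w$ by $R(0)$ on the third side and by $R(\infty)$ on the fourth.
\item The map $\varphi_2$ blows up $(1,0)$ and $(\rho,\infty)$, and contracts $w=1$ to $(1,\infty)$ and $w=\rho$ to $(\rho,0)$. It multiplies $y$ by $\alpha$ on the first side and by $\beta$ on the second.
\end{itemize}
The terms within each item are distinct, so each map is a local isomorphism at all other points that are blown up. Thus $\varphi_1$ maps $Y$ isomorphically onto the surface defined by the non-final terms of items 1, 2 and the non-initial terms of items 3, 4. Likewise $\varphi_2$ maps that surface isomorphically back onto $Y$. So $\varphi$ is an automorphism of $Y$ which preserves each $E_j$. It acts on $E_1$ by $y\to\alpha y$, and therefore has infinite order.

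By (\ref{del}), the divisor $\Delta=\sum\delta_jE_j$ is orthogonal to each $E_j$. Hence the intersection matrix of $E$ is negative semi-definite, with kernel spanned by $\Delta$. Contract $(-1)$-components of the cycle until none is left. We reach a surface $X$ whose anticanonical cycle $\bar E$ is either a cycle of $(-2)$-curves or a nodal curve of square zero. The pull-back of $\bar E$ is a primitive positive vector in the kernel, so it equals $\Delta$.

The bundle $\mathcal O(l\Delta)$ is trivial on $E$ precisely when there is a polynomial of bidegree $\big(l(\delta_1+\delta_2),l(\delta_3+\delta_4)\big)$ in $(w,y)$ whose roots on the $j$-th side are the points of $B_j$, each with multiplicity $l\delta_j$. On each side these roots fix the ratio of two corner coefficients. The four ratios are compatible if and only if $\chi^l=1$. So the normal bundle of $\bar E$ has order $m$.

For $0<l<m$ the bundle $\mathcal O_{\bar E}(l\bar E)$ has no cohomology. The sequences
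\[
0\to\mathcal O_X((l-1)\bar E)\to\mathcal O_X(l\bar E)\to\mathcal O_{\bar E}(l\bar E)\to0,\qquad 1\leq l\leq m,
\]
together with $H^1(\mathcal O_X)=0$, show that $|m\bar E|$ is a complete pencil without base points, cf.\ \cite[Section 2]{CT}. It is therefore irreducible, and it has genus one and index $m$. Its class is $F=m\Delta$, so $d=m\Delta\cdot[y]=m(\delta_1+\delta_2)$.

Choose the parameter $t$ to have polar divisor $m\Delta$. Then $t\circ\varphi=c_1t+c_2$ for constants $c_1,c_2$. Near $w=y=0$, the function $t$ is a unit times $w^{-m\delta_1}y^{-m\delta_3}$, and $\varphi$ multiplies $w$ and $y$ by units with values $R(0)$ and $\alpha$. Hence $c_1=\epsilon^{-m}=1$. The Euler number of $X$ is 12 and that of $\bar E$ is at most 4, so there are singular fibres at finite values of $t$. These values form a finite set which is invariant under $t\to t+c_2$. Thus $c_2=0$, and $\varphi$ preserves each curve.

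\end{document}
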